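# Between Kolmogorov and Bolgiano–Obukhov: sharp closure-free bounds for stably stratified turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive scaling bounds for steady, homogeneous, stably stratified turbulence directly from the Boussinesq equations, at finite viscosity and with no closure or self-similarity assumption. When buoyancy increments are isotropic and scale as a power law, the fifth-order velocity structure function has a lower envelope with three branches: Kolmogorov, Bolgiano–Obukhov, and Kolmogorov again. The middle branch reads $\langle|\delta\mathbf u|^5\rangle\gtrsim\chi r^3$, where $\chi$ is the dissipation rate of buoyancy variance, and it holds whatever the intermittency. An anisotropic form of the bound has a corner at the exponents proposed for strong stratification. We also prove that a Bolgiano–Obukhov range spans a scale ratio of at most a constant times $\Gamma^{5/4}$, where $\Gamma$ is the ratio of potential to kinetic energy dissipation. Exact time-periodic forced solutions show that the isotropic bounds, the order five and the exponent $5/4$ are optimal.

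## I. Introduction

Two scaling laws compete in stably stratified turbulence. The Kolmogorov (K41) law assumes a constant flux of kinetic energy and gives velocity increments $\delta u\sim r^{1/3}$. The Bolgiano–Obukhov (BO) law [1] assumes a constant flux of buoyancy variance, together with a balance between buoyancy and inertia. It gives $\delta u\sim r^{3/5}$ and a $k^{-11/5}$ spectrum.

Basu and Bhattacharjee [2] arranged these laws into three regimes by counting scaling dimensions. They predict K41 scaling at weak stratification, isotropic BO scaling at Froude numbers of order one, and a re-entrant anisotropic K41 scaling at strong stratification. The last regime has the scales found by Billant and Chomaz and by Lindborg [3].

The status of the BO regime is disputed. Kumar, Chatterjee and Verma [4] reported it in simulations. Alam, Guha and Verma [5] combined a constant total energy flux $\epsilon$ with the assumed force balance and obtained

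$$k u_k^3+k^3u_k^5/N^2=\epsilon . \tag{1}$$

They noted that BO scaling needs the potential energy dissipation to exceed the kinetic one by a large factor. Zhang et al. [6] pointed out that simulations do not show such an excess. For convection, refined similarity hypotheses [7] imply a fifth-order exponent equal to 3. All these arguments postulate the force balance. The exact third-order laws [8] and the Onsager-type theorems at exponent $1/3$ [9] do not supply it.

Here we prove the half of the force balance that is needed, and obtain three results.

(i) Relation (1) holds as an inequality between structure functions, in isotropic and in anisotropic form. A second inequality restores K41 scaling as a lower bound at small scales.

(ii) The width of a BO range is limited by the mixing coefficient $\Gamma$, at every Reynolds and Froude number.

(iii) Exact solutions attain the isotropic bounds and the maximal width.

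The tool is the budget of the correlation between horizontal vorticity and horizontal buoyancy gradient, with a nonlinear weight. Its unweighted form is a filtered version of the familiar buoyancy-flux budget, and a related balance is used in [10]. The filtering estimates are those of [11]. The exact solutions use the mixing flows of Alberti, Crippa and Mazzucato [12], embedded in three dimensions as by Bruè and De Lellis [13]; see also [14].

Section II sets up the budgets. Section III states the results and describes the regimes. Section IV contains the proofs, and Sec. V discusses their limits.

## II. Equations of motion

The velocity $\mathbf u=(\mathbf u_\perp,w)$ and the buoyancy fluctuation $b$ obey, in a periodic box,

$$\begin{aligned}
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u&=-\nabla p+b\hat{\mathbf z}+\nu\nabla^2\mathbf u+\mathbf f,\qquad \nabla\cdot\mathbf u=0,\\
\partial_t b+\mathbf u\cdot\nabla b&=-N^2w+\kappa\nabla^2b .
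\end{aligned}\tag{2}$$

Brackets denote an average over a stationary, homogeneous ensemble of smooth solutions with finite moments. A time-periodic solution, averaged over the box and the period, is a special case. We write $\|A\|_p=\langle|A|^p\rangle^{1/p}$. The dissipation rates, assumed positive, are

$$\epsilon_K=\nu\langle|\nabla\mathbf u|^2\rangle,\qquad \epsilon_P=\kappa\langle|\nabla b|^2\rangle/N^2=-\langle wb\rangle .$$

Put $\epsilon=\epsilon_K+\epsilon_P=\langle\mathbf f\cdot\mathbf u\rangle$, $\chi=N^2\epsilon_P$ and $\Gamma=\epsilon_P/\epsilon_K$.

Choose a horizontal scale $\ell$ and a vertical scale $r\le\ell$, and set

$$\mu=r/\ell,\qquad \mathbf v=(\mathbf u_\perp,w/\mu),\qquad \nabla'=(\nabla_\perp,\mu\partial_z).$$

Then $\mathbf u\cdot\nabla=\mathbf v\cdot\nabla'$. In the isotropic case $\ell=r$ we have $\mathbf v=\mathbf u$.

Let $E$ be the ellipsoid with semi-axes $\ell,\ell,r$. An overbar denotes convolution with a fixed smooth, non-negative, radial kernel of unit mass, supported in the unit ball and stretched to $E$. Define

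$$\tau(A,A')=\overline{AA'}-\bar A\bar A',\qquad [A]_p=\sup_{\mathbf y\in E}\|A(\mathbf x+\mathbf y)-A(\mathbf x)\|_p .$$

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of all physical parameters and scales. Writing the filtered quantities in terms of increments and using Hölder's inequality gives [11]

$$\begin{aligned}
\|\nabla'^{\,n}\bar A\|_p&\lesssim \ell^{-n}[A]_p &&(n\ge1),\\
\|\nabla'^{\,n}\tau(A,A')\|_s&\lesssim\ell^{-n}[A]_p[A']_q&&(n\ge0,\ 1/s=1/p+1/q\le1).
\end{aligned}\tag{3}$$

Thus a horizontal derivative costs $1/\ell$ and a vertical one costs $1/r$.

With $D=\partial_t+\bar{\mathbf v}\cdot\nabla'$, the filtered equations are

$$\begin{aligned}
D\bar{\mathbf u}&=-\nabla\bar p+\bar b\hat{\mathbf z}-\nabla'_j\tau(v_j,\mathbf u)+\nu\nabla^2\bar{\mathbf u}+\bar{\mathbf f},\\
D\bar b&=-N^2\bar w-\nabla'_j\tau(v_j,b)+\kappa\nabla^2\bar b .
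\end{aligned}\tag{4}$$

Stationarity and homogeneity give $\langle D\Phi\rangle=0$ for any local function $\Phi$ of the filtered fields and their gradients. Taking $\Phi=|\bar{\mathbf u}|^2/2$ and $\Phi=\bar b^2/2N^2$ yields

$$\Pi_K=\epsilon_K+\mathcal C-D_K,\qquad \Pi_P=\epsilon_P-\mathcal C-D_P, \tag{5}$$

where

$$\begin{aligned}
\Pi_K&=-\langle\tau(v_j,u_i)\nabla'_j\bar u_i\rangle, & D_K&=\nu\langle|\nabla\bar{\mathbf u}|^2\rangle+\langle\tau(f_i,u_i)\rangle,\\
\Pi_P&=-N^{-2}\langle\tau(v_j,b)\nabla'_j\bar b\rangle, & D_P&=\kappa\langle|\nabla\bar b|^2\rangle/N^2 .
\end{aligned}$$

Here $\mathcal C=-\langle\tau(w,b)\rangle$ is the rate at which subfilter scales convert kinetic into potential energy.

A third budget involves the horizontal vectors

$$\boldsymbol\Omega=\nabla_\perp\bar w-\partial_z\bar{\mathbf u}_\perp,\qquad \mathbf G=\nabla_\perp\bar b,\qquad \mathbf q=\nabla_\perp\bar f_z-\partial_z\bar{\mathbf f}_\perp .$$

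Up to a right-angle rotation, $\boldsymbol\Omega$ is the horizontal vorticity and $\mathbf q$ is the horizontal torque of the force. Differentiating (4) removes the pressure:

$$D\boldsymbol\Omega=\mathbf G+\mathbf X,\qquad D\mathbf G=-N^2\nabla_\perp\bar w+\mathbf Y. \tag{6}$$

For a horizontal index $\alpha$,

$$\begin{aligned}
X_\alpha={}&-\partial_\alpha\bar v_j\nabla'_j\bar w+\partial_z\bar v_j\nabla'_j\bar u_\alpha-\partial_\alpha\nabla'_j\tau(v_j,w)+\partial_z\nabla'_j\tau(v_j,u_\alpha)+\nu\nabla^2\Omega_\alpha+q_\alpha,\\
Y_\alpha={}&-\partial_\alpha\bar v_j\nabla'_j\bar b-\partial_\alpha\nabla'_j\tau(v_j,b)+\kappa\nabla^2G_\alpha .
\end{aligned}$$

Integration by parts and incompressibility give $\langle\boldsymbol\Omega\cdot\nabla_\perp\bar w\rangle=\langle|\nabla\bar w|^2\rangle$. The choice $\Phi=\boldsymbol\Omega\cdot\mathbf G$ therefore yields the exact law

$$\langle|\nabla_\perp\bar b|^2\rangle-N^2\langle|\nabla\bar w|^2\rangle=\mathcal T,\qquad \mathcal T=-\langle\mathbf X\cdot\mathbf G+\boldsymbol\Omega\cdot\mathbf Y\rangle. \tag{7}$$

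## III. Scaling regimes

Define

$$U_p=[\mathbf v]_p,\qquad S_p=U_p^p,\qquad B_p=[b]_p,\qquad V^3=U_{5/3}U_5^2 .$$

The quantity $V^3$ is a cubic measure of the velocity increments, and $V\le U_5$.

We call the pair $(\ell,r)$ *inertial* if

$$|D_K|\le\tfrac12\epsilon_K,\qquad D_P\le\tfrac12\epsilon_P,\qquad (\nu+\kappa)\ell\le r^2U_5,\qquad r\ell\|\mathbf q\|_{5/2}\le U_5^2 . \tag{8}$$

These conditions say only that molecular transport and the force do not dominate the budgets at that scale.

The shape of the buoyancy field enters through one number, assumed nonzero:

$$a=\ell\,\|\nabla_\perp\bar b\|_{5/2}/B_{5/2}.$$

By (3), $a\lesssim1$. For a horizontal separation of length $\Lambda\ell$, the triangle inequality gives

$$\|\delta b\|_{5/2}\le\Lambda\ell\|\nabla_\perp\bar b\|_{5/2}+2B_{5/2}.$$

Hence $a\ge1/\Lambda$ as soon as this horizontal increment reaches $3B_{5/2}$. In particular, $a\gtrsim1$ for $\ell=r$ if the buoyancy increments follow a power law with a fixed positive exponent and comparable amplitudes in all directions. For layered fields, $\ell/r$ should be matched to the aspect ratio of the layers.

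**Theorem 1.** *At every inertial pair of scales,*

$$\epsilon\,\ell\lesssim a^{-4}\left(V^3+\frac{S_5}{N^2r^2}\right), \tag{9}$$

$$\epsilon_K\,\ell\lesssim a^{-4}\,V^3 . \tag{10}$$

For $\ell=r$, inequality (9) is the rigorous counterpart of (1). To display the regimes, introduce

$$L_B=\epsilon_K^{5/4}\chi^{-3/4},\qquad L_P=(\epsilon_P/N^3)^{1/2},\qquad L_P/L_B=\Gamma^{5/4}.$$

Here $L_B$ is the Bolgiano length, and $L_P$ is the Ozmidov length formed with $\epsilon_P$. For $\ell=r$ and $a\gtrsim1$, Theorem 1 implies

$$U_5(r)\gtrsim U_*(r)=\max\Big\{(\epsilon_Kr)^{1/3},\ \min\big[\chi^{1/5}r^{3/5},(\epsilon_Pr)^{1/3}\big]\Big\}. \tag{11}$$

If $\Gamma\le1$, this envelope is K41 at all scales. If $\Gamma>1$, it has three branches. At fixed dissipation rates both lengths decrease as $N^{-3/2}$, so a given scale passes through the branches in the following order as $N$ grows.

(i) *Weak stratification,* $r<L_B$. The envelope is $(\epsilon_Kr)^{1/3}$. BO scaling of $S_5$ cannot continue to inertial scales far below $L_B$.

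(ii) *Moderate stratification,* $L_B<r<L_P$. The envelope gives the fifth-order law

$$S_5(r)\gtrsim\chi r^3 . \tag{12}$$

No intermittency correction can violate it.

(iii) *Strong stratification,* $r>L_P$. The envelope is $(\epsilon_Pr)^{1/3}$, so K41 scaling re-enters.

In regime (iii) one expects layers, and the case $\ell>r$ becomes relevant. For $a\gtrsim1$, inequality (9) gives

$$U_5\gtrsim\min\big[(\epsilon\ell)^{1/3},\ (N^2\epsilon\,\ell r^2)^{1/5}\big].$$

The two expressions meet at $r=(\epsilon\ell)^{1/3}/N$, where both equal $Nr$. A vertical velocity $\epsilon^{2/3}\ell^{-1/3}/N$ contributes equally to $\mathbf v$ there. The anisotropic exponents of [2,3] thus mark the corner of an exact inequality. We do not claim that they are attained.

The next result concerns second-order statistics and needs no assumption on $a$. Let $\ell=r$, and write the BO amplitudes as

$$u_r=\chi^{1/5}r^{3/5},\qquad b_r=u_r^2/r .$$

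Call $r$ a *BO scale with tolerance* $K\ge1$ if $|D_K|\le\epsilon_K/2$ and

$$\begin{gathered}
U_2\le Ku_r,\qquad B_2\le Kb_r,\qquad r\|\nabla\bar w\|_2\ge u_r/K,\\
|\Pi_K|\le Ku_r^3/r,\qquad |\mathcal T|\le Kb_r^2/r^2 .
\end{gathered}\tag{13}$$

The third condition says that the vertical velocity takes part in the scaling, as it must in an isotropic range. The last two say that the transfer terms do not exceed their BO estimates. They follow from (3) at any inertial scale where $U_5\lesssim u_r$ and $B_{5/2}\lesssim b_r$.

**Theorem 2.** *Every BO scale with tolerance $K$ satisfies*

$$K^{-5/2}L_B\lesssim r\lesssim K^5L_P .$$

*A BO range therefore spans a scale ratio $\lesssim K^{15/2}\Gamma^{5/4}$.*

Both lengths can be read off from the phenomenology of [5]. Theorem 2 makes them necessary limits. A Froude number of order one, the criterion of [2], cannot produce an asymptotically wide BO range unless $\Gamma\to\infty$.

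The last result shows that these bounds are optimal.

**Theorem 3.** *Fix $N>0$, rates $\epsilon_P\ge\epsilon_K>0$, a box size $L\ge8L_P$ and $r_{\min}>0$. There are two sequences of smooth, forced, time-periodic solutions of (2), with $\nu=\kappa\to0$, whose dissipation rates tend to $\epsilon_K$ and $\epsilon_P$. Far enough along each sequence, all scales*

$$r_{\min}\le\ell=r\le cL\Gamma^{-1/2}$$

*are inertial and have $a\gtrsim1$, where $c$ is an absolute constant. On these scales the following hold.*

*(a) For the first sequence,*

$$U_2\asymp U_*,\qquad B_2^2\asymp\chi r/U_* .$$

*Each of these scales that lies in $[L_B,L_P]$ is a BO scale with an absolute tolerance.*

*(b) For the second sequence, put $r_+=4L_P^{2/3}L^{1/3}$ and $r_-=r_+/\Gamma$. Then*

$$V^3\asymp\epsilon_Kr\quad(r\le r_-),\qquad S_5\asymp\chi r^3\quad(r_-\le r\le r_+),\qquad V^3\asymp\epsilon_Pr\quad(r\ge r_+).$$

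*The two sides of (10) are comparable for $r\le r_-$, and those of (9) for $r\ge r_-$. For each fixed $p>1$, $S_p$ scales as $r^{(p+1)/2}$ in the middle range.*

In (a), the second-order structure functions are those of the spectral sequence $k^{-5/3}$, $k^{-11/5}$, $k^{-5/3}$. For large $L$ and small $r_{\min}$, the BO range has the full width $\Gamma^{5/4}$.

In (b), $(p+1)/2>3p/5$ whenever $p<5$. So no BO lower bound like (12) holds at any lower order.

## IV. Scaling theory

### A. Buoyancy is bounded by inertia and stratification

**Lemma.** *At an inertial pair of scales,*

$$B_{5/2}\lesssim a^{-2}\left(U_5^2/r+NU_{5/2}\right). \tag{14}$$

*Proof.* Write $B=B_{5/2}$ and $g=\|\mathbf G\|_{5/2}$. From (3) and $\mu\le1$,

$$\|\boldsymbol\Omega\|_p\lesssim U_p/r,\qquad \|\nabla_\perp\bar w\|_{5/2}\lesssim rU_{5/2}/\ell^2,\qquad g\lesssim B/\ell .$$

The same estimates give

$$\|\mathbf X\|_{5/2}\lesssim\frac{U_5^2}{r\ell}+\frac{\nu U_5}{r^3}+\|\mathbf q\|_{5/2}\lesssim\frac{U_5^2}{r\ell},$$

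$$\|\mathbf Y\|_{5/3}\lesssim\frac{U_5B}{\ell^2}+\frac{\kappa B}{r^2\ell}\lesssim\frac{U_5B}{\ell^2},$$

where the second step in each line uses (8).

Let $\mathbf M(\mathbf G)=|\mathbf G|^{1/2}\mathbf G$. This map is continuously differentiable, and its Jacobian satisfies $|\mathbf M'|\le\frac32|\mathbf G|^{1/2}$. Take $\Phi=\boldsymbol\Omega\cdot\mathbf M$. Then $\langle D\Phi\rangle=0$ and (6) give

$$g^{5/2}=-\langle\mathbf X\cdot\mathbf M\rangle-\langle\boldsymbol\Omega\cdot\mathbf M'\mathbf Y\rangle+N^2\langle\boldsymbol\Omega\cdot\mathbf M'\nabla_\perp\bar w\rangle .$$

We have $\|\mathbf M\|_{5/3}=g^{3/2}$ and $\|\mathbf M'\|_5\le\frac32g^{1/2}$. Apply Hölder's inequality to the three terms with exponents $(\frac52,\frac53)$, $(5,5,\frac53)$ and $(\frac52,5,\frac52)$:

$$g^{5/2}\lesssim g^{3/2}\frac{U_5^2}{r\ell}+g^{1/2}\,\frac{BU_5^2/r+N^2U_{5/2}^2}{\ell^2}.$$

Divide by $g^{1/2}$ and use $g\lesssim B/\ell$ in the first term. Since $\ell g=aB$,

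$$a^2B^2\lesssim BU_5^2/r+N^2U_{5/2}^2 .$$

Solving this quadratic inequality and using $a\lesssim1$ proves (14). ∎

The weight $|\mathbf G|^{1/2}$ makes the estimate close on the same moments that control the potential energy flux. This is what singles out the order five.

### B. Proof of Theorem 1

Interpolation between moments gives $U_{5/2}^2\le U_{5/3}U_5$, so

$$U_5U_{5/2}^2\le V^3 .$$

By (3) and (14),

$$|\Pi_K|\lesssim\frac{V^3}{\ell},\qquad |\Pi_P|\lesssim\frac{U_5B_{5/2}^2}{N^2\ell}\lesssim\frac{a^{-4}}{\ell}\left(\frac{S_5}{N^2r^2}+V^3\right).$$

Equations (5) and (8) give $\Pi_K+\Pi_P\ge\epsilon/2$. This proves (9).

For (10) there are two cases.

If $NrU_{5/2}>U_5^2$, then $S_5/(N^2r^2)\le U_5U_{5/2}^2\le V^3$. Inequality (10) then follows from (9).

Otherwise (14) gives $B_{5/2}\lesssim a^{-2}U_5^2/r$. Since $w=\mu v_z$,

$$|\mathcal C|\lesssim\mu U_{5/3}B_{5/2}\lesssim a^{-2}V^3/\ell .$$

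The first relation in (5) gives $\epsilon_K/2\le|\Pi_K|+|\mathcal C|$, and (10) follows. ∎

### C. Moderate stratification: proof of Theorem 2

By (3) and (13), $|\mathcal C|\lesssim U_2B_2\le K^2u_r^3/r$. The kinetic energy budget then gives

$$\epsilon_K\lesssim K^2u_r^3/r=K^2\epsilon_K(r/L_B)^{4/5},$$

which is the lower limit on $r$.

The law (7), together with (3) and (13), gives

$$\frac{N^2u_r^2}{K^2r^2}\le N^2\langle|\nabla\bar w|^2\rangle\le\langle|\nabla_\perp\bar b|^2\rangle+|\mathcal T|\lesssim\frac{K^2b_r^2}{r^2}.$$

Since $N^2u_r^2/b_r^2=(r/L_P)^{4/5}$, this is the upper limit. ∎

### D. Exact solutions: proof of Theorem 3

The solutions are independent of $z$. A horizontal flow carries a pattern to small scales, while the amplitudes of $w$ and $b$ oscillate at frequency $N$. The phase of this oscillation at the moment of dissipation sets $\Gamma$.

We use the following result of [12], in the form of Theorem 4.1 of [13], rescaled to a periodic square of side $L$. Let $\lambda_n=5^{-n}L$ for $n\ge0$. There are smooth divergence-free fields $\mathbf m_n(\mathbf x_\perp,s)$ and smooth scalars $\rho_n(\mathbf x_\perp,s)$, $0\le s\le1$, such that

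$$\partial_s\rho_n+\mathbf m_n\cdot\nabla_\perp\rho_n=0,\qquad \rho_n(\cdot,1)=\rho_{n+1}(\cdot,0).$$

Each $\rho_n$ has mean zero and mean square one. Moreover,

$$|\mathbf m_n|\lesssim\lambda_n,\quad |\nabla\mathbf m_n|\lesssim1,\quad |\rho_n|\le10,\quad |\nabla\rho_n|\lesssim\lambda_n^{-1},\quad \|\rho_n\|_{\dot H^{-1}}\lesssim\lambda_n . \tag{15}$$

Norms at a fixed time refer to spatial averages.

**1. The time schedule.** Set

$$T=8(L^2/\epsilon_P)^{1/3},\qquad w_0^2=2T\epsilon_K,\qquad \beta^2=2T\epsilon_P .$$

Then $T=32L/\beta$, $NT\ge32$, $r_+=\beta/N\le L$ and $r_-=w_0^2/(N\beta)$. Define $\theta(r)=r/W(r)$, where

$$\text{(a)}\quad W=U_*,\qquad\qquad \text{(b)}\quad W=\max\{w_0,\ \min[(N\beta r)^{1/2},\beta]\}.$$

In both cases the logarithmic slope of $\theta$ lies in $[2/5,1]$. Also $\theta(L)$ equals $T/8$ in (a) and $T/32$ in (b), and $N\theta(L)\ge1$.

The durations $\theta_n=\theta(\lambda_n)$ therefore satisfy $\sum_{j\ge n}\theta_j<2.2\,\theta_n$. Let step $n$ occupy $[t_n,t_n+\theta_n]$, with the steps consecutive and $t_0=T/3$. They accumulate at a time $t_*<2T/3$.

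**2. Stirring without net work.** Take a smooth ramp from 0 to 1 that is constant near its ends. Build $\sigma:[0,1]\to[0,1]$ by running this ramp forward, backward and forward, with durations in the ratio $20:12:15$. Because $20^{-2}-12^{-2}+15^{-2}=0$,

$$\int_0^1\sigma'^3H(\sigma)=0\qquad\text{for every continuous }H. \tag{16}$$

On step $n$ put

$$s(t)=\sigma\big((t-t_n)/\theta_n\big),\qquad \mathbf u_\perp=\dot s\,\mathbf m_n(\cdot,s),\qquad \rho=\rho_n(\cdot,s).$$

Outside the steps put $\mathbf u_\perp=0$. Set $\rho=\rho_0(\cdot,0)$ before $t_0$ and $\rho=0$ after $t_*$.

To obtain smooth solutions, stop the stirring at $t_J$ and choose

$$\nu=\kappa=\lambda_J^2/(\theta_JT)^{1/2}.$$

Take $p=0$ and $\mathbf f_\perp=\partial_t\mathbf u_\perp+\mathbf u_\perp\cdot\nabla\mathbf u_\perp-\nu\nabla^2\mathbf u_\perp$.

This force is independent of $z$, so it does not contribute to $\mathbf q$. On each step, the nonlinear transfer into any Fourier mode has the form $\dot s^3H(s)$, and it integrates to zero by (16). The mean work of $\mathbf f_\perp$ on each mode therefore equals that mode's viscous loss. The total loss is

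$$\nu\langle|\nabla\mathbf u_\perp|^2\rangle\lesssim\frac{\nu}{T\theta_J}=\frac{W(\lambda_J)^2}{T}\Big(\frac{\theta_J}{T}\Big)^{1/2}\to0 . \tag{17}$$

**3. Vertical velocity and buoyancy.** Let $\rho^\kappa$ solve the advection–diffusion equation on $[0,T]$, with the stopped velocity and initial value $\rho_0(\cdot,0)$. Let $Z(t)$ solve

$$\dot Z=-iNZ+F(t),\qquad Z(0)=Z(T)=0,\qquad Z(t_*)=w_0-i\beta .$$

Here $F$ is real, smooth, and supported inside the first and last thirds of $[0,T]$. Since $NT/3>2\pi$, a bump multiplied by a sinusoid of frequency $N$ in each of these thirds meets the conditions, with $|F|\lesssim\beta/T$ and $|Z|\lesssim\beta$. Define

$$w=\rho^\kappa\operatorname{Re}Z,\qquad b=N\rho^\kappa\operatorname{Im}Z,\qquad f_z=F\rho^\kappa .$$

Substitution shows that (2) holds. All fields vanish near $t=0$ and $t=T$, so the solution extends smoothly with period $T$.

We next let $J\to\infty$. For $t\le t_J$, the energy identity for the difference gives

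$$\frac{d}{dt}\|\rho^\kappa-\rho\|_2^2\le\frac{\kappa}{2}\|\nabla\rho\|_2^2 .$$

Hence $\|\rho^\kappa-\rho\|_2^2\lesssim\kappa\theta_J/\lambda_J^2=(\theta_J/T)^{1/2}$ on $[0,t_J]$.

After $t_J$ there is only diffusion. By (15), for $t>t_*$,

$$\|\rho^\kappa(t)\|_2\lesssim(\theta_J/T)^{1/4}+\frac{\lambda_J}{[\kappa(t-t_*)]^{1/2}}\to0 .$$

Thus $\kappa\|\nabla\rho^\kappa\|_2^2\,dt$ converges to a point mass of size $1/2$ at $t_*$. Together with (17), this shows that the dissipation rates tend to $w_0^2/2T=\epsilon_K$ and $\beta^2/2T=\epsilon_P$.

The maximum principle gives $|\rho^\kappa|\le10$. Therefore $\mathbf u$, $b$ and $f_z$ converge in every space-time $L^p$ with $p<\infty$. For $r\ge r_{\min}$, the structure functions and the filtered nonlinear terms converge uniformly, and the molecular terms vanish. It remains to estimate the limiting fields, in which $\rho$ replaces $\rho^\kappa$.

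**4. Structure functions.** During the steps, $\operatorname{Re}Z$ and $\operatorname{Im}Z$ solve $\ddot y=-N^2y$. Step $n$ lies within $2.2\,\theta_n$ of $t_*$. On that step, the maximum and every $L^p$ average of such a solution are comparable to

$$|y(t_*)|+|\dot y(t_*)|\min(\theta_n,1/N).$$

For $N\theta_n\le1$ this is equivalence of norms on the two-dimensional solution space, uniformly after rescaling time by $\theta_n$. For $N\theta_n\ge1$ the step covers at least a fixed fraction of a period.

It follows that $\operatorname{Im}Z$ has size $\beta$ on every step. Likewise $\operatorname{Re}Z$ has size $A(\lambda_n)$ on step $n$, where

$$A(r)=\max\{w_0,\ \beta\min[1,N\theta(r)]\}.$$

Checking the three ranges of $W$ gives

$$\text{(a)}\quad A^2=2TU_*^3/r,\qquad\qquad \text{(b)}\quad A=W . \tag{18}$$

In both cases $|\mathbf u_\perp|\lesssim W(\lambda_n)\le A(\lambda_n)$ on step $n$.

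Let $h_n=\min(1,r/\lambda_n)$. By (15),

$$U_p^p\lesssim\sum_n\frac{\theta_n}{T}A(\lambda_n)^ph_n^p,\qquad B_p^p\lesssim(N\beta)^p\sum_n\frac{\theta_n}{T}h_n^p .$$

The interval before $t_0$ contributes no more than a constant times the $n=0$ term.

If the logarithmic slope of a function $Q$ stays in a compact subinterval of $(0,p)$, summing two geometric series gives $\sum_nQ(\lambda_n)h_n^p\lesssim Q(r)$. In (a), the slopes of $\theta A^2$ are $2/3$, $6/5$ and $2/3$. In (b), the slopes of $\theta A^p$ are $1$, $(p+1)/2$ and $1$. The slope of $\theta$ lies in $[2/5,1]$. So the sum for $U_p$ is controlled by its terms with $\lambda_n\asymp r$ for $p=2$ in (a) and for all $p>1$ in (b). The same is true of $B_p$ for all $p>1$.

For the lower bounds, choose $n$ with $Mr\le\lambda_n<5Mr$, where $M$ is a large fixed constant. Then $\|\rho_n-\bar\rho_n\|_2\le1/2$, so

$$\tfrac14\le\|\bar\rho_n\|_2^2\le\|\rho_n\|_{\dot H^{-1}}\|\nabla\bar\rho_n\|_2 .$$

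Thus $\|\nabla\bar\rho_n\|_2\gtrsim1/r$. Since $|\nabla\bar\rho_n|\lesssim1/r$, the same lower bound holds in every $L^p$. Keeping only step $n$ in the time average and using (3), we obtain, for the orders just listed,

$$U_p\asymp r\|\nabla\bar w\|_p\asymp(\theta/T)^{1/p}A,\qquad B_p\asymp r\|\nabla_\perp\bar b\|_p\asymp(\theta/T)^{1/p}N\beta . \tag{19}$$

In particular $a\gtrsim1$.

**5. The scales are inertial.** In the limit, $f_z$ acts only on the fixed smooth pattern $\rho_0(\cdot,0)$. Together with Step 2, this gives

$$|D_K|\lesssim\epsilon_P(r/L)^2,\qquad \|\mathbf q\|_\infty\lesssim\beta/(TL)\asymp\beta^2/L^2 .$$

The first condition in (8) therefore holds for $r\le cL\Gamma^{-1/2}$.

The logarithmic slope of $\theta A^2$ is at most $3/2$, so (19) gives $U_5\ge U_2\gtrsim\beta(r/L)^{3/4}$. This proves the torque condition for $r\le cL$. The two remaining conditions hold for large $J$.

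**6. Case (a).** Equations (18) and (19) give

$$U_2\asymp r\|\nabla\bar w\|_2\asymp U_*,\qquad B_2^2\asymp\chi r/U_* .$$

These prove the first line of (13) on $[L_B,L_P]$.

Because the flow is independent of $z$, every term of $\Pi_K$ contains a factor $\mathbf u_\perp$. Every nonlinear term of $\mathcal T$ contains one factor each of $\mathbf u_\perp$, $w$ and $b$. Apply (3) on each step, and use $\theta_nW(\lambda_n)=\lambda_n$ and (18):

$$|\Pi_K|\lesssim\frac1r\sum_nU_*(\lambda_n)^3h_n^3\lesssim\frac{U_*^3}{r},$$

$$|\mathcal T|\lesssim\frac1{r^3}\sum_n\big[\chi\lambda_nU_*(\lambda_n)^3\big]^{1/2}h_n^3+\frac{N\epsilon_P}{L^2}\lesssim\frac{(\chi rU_*^3)^{1/2}}{r^3}+N^4 .$$

The last term comes from the torque $\mathbf q$. For $L_B\le r\le L_P$ we have $U_*=u_r$, $(\chi ru_r^3)^{1/2}=rb_r^2$ and $N^4\le b_r^2/r^2$. The second line of (13) follows.

**7. Case (b).** Now (19) reads $S_p\asymp rW^{p-1}/T$. In particular,

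$$V^3\asymp rW^2/T,\qquad S_5\asymp rW^4/T .$$

Inserting the three values of $W$ gives the stated scalings.

Finally, $V^3\lesssim\epsilon_Pr$ at all scales, and $S_5/(N^2r^2)\lesssim\epsilon_Pr$ for $r\ge r_-$. Since $\epsilon\asymp\epsilon_P$, the right side of (9) is comparable to $\epsilon r$ throughout $r\ge r_-$. ∎

## V. Summary and outlook

The sequence K41, BO, K41 follows from the Boussinesq equations as a lower bound on velocity increments. The BO branch is a statement about the fifth moment, and it fails at every lower order. A BO range is confined between $L_B$ and $L_P$, so its maximal width is set by the mixing coefficient. Simulations of forced stratified turbulence typically find $\Gamma\lesssim1$ [6]. If this persists, their BO ranges cannot widen indefinitely with the Reynolds number. We have not optimized the constants, so a short BO-like interval is not excluded.

The fifth-order law also bears on the question about unstable stratification raised in [2]. The proof of the Lemma uses only $|N^2|$. With $\chi=\kappa\langle|\nabla b|^2\rangle$ and $\ell=r$, the variance budget for either sign of $N^2$ is

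$$-\langle\tau(\mathbf u,b)\cdot\nabla\bar b\rangle=\chi-N^2\mathcal C-\kappa\langle|\nabla\bar b|^2\rangle .$$

Suppose the last term is at most $\chi/2$ in size, the last two conditions in (8) hold, and $|N|r\le U_5$. Then (3) and (14) give $\chi\lesssim a^{-4}S_5/r^3$. So (12) holds for neutral and unstable backgrounds as well.

The results have three limits.

1. Theorem 1 gives lower bounds. It does not show that turbulence driven only at large scales attains them.
2. The solutions of Theorem 3 are independent of $z$ and intermittent in time, and their cascade rate is imposed. Their horizontal force acts at all scales, although it exerts no horizontal torque and its mean work on every Fourier mode vanishes in the limit. They establish optimality within the class defined by (8), and do not explain how a natural flow selects its exponents.
3. We have not shown that the dependence on $a$, or the anisotropic bound with $\ell\gg r$, is optimal.

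The quantities $a$, $S_5$, $V$ and $\mathcal T$ are all equal-time statistics, so the bounds can be examined with existing simulation data.
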